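\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[lined,boxed,ruled,algo2e]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Geometric Median in Nearly Linear Time via Random Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A geometric median of $n$ points in $\R^d$ is a point whose total Euclidean
distance to them is least. Cohen, Lee, Miller, Pachocki, and Sidford showed in
2016 that a $(1+\epsilon)$-approximation can be found with constant probability
in time $O(nd\log^3\frac n\epsilon)$, using a long step interior point method.

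\medskip
We give a short and self-contained proof of their theorem. Our algorithm smooths
the objective and repeats one move: take half of a Weiszfeld step, search in the
direction of a randomly sampled input point, and reduce the smoothing. The
analysis uses one identity, convexity, and Markov's inequality. It involves no
Hessians, eigenvectors, or linear systems. It also covers weighted points and
improves the running time to
$O(nd\log\frac1\epsilon\,(\log\log\frac1\epsilon)^2)$.
\end{abstract}

\section{Introduction}

In the \emph{geometric median} or Fermat--Weber problem, the input is a list of
points $a_1,\dots,a_n\in\R^d$ and the task is to find
\[
x_*\in\operatorname*{arg\,min}_{x\in\R^d}f(x)
\quad\text{where}\quad
f(x)=\sum_{i\in[n]}m_i\norm{x-a_i}.
\]
The masses $m_i$ are positive and sum to $1$. The usual problem has $m_i=1/n$,
and general masses give the weighted version, known as Weber's problem. A point
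$x$ is a \emph{$(1+\epsilon)$-approximate geometric median} if
$f(x)\le(1+\epsilon)f(x_*)$. The problem is a basic one in facility location,
clustering, and robust estimation.

The main theorem of Cohen et al.\ \cite[Theorem 1]{CLMPS} states that, for equal
masses, such a point can be computed with constant probability in time
$O(nd\log^3\frac n\epsilon)$. Their proof follows the central path of a barrier
problem. It bounds how the Hessian changes near the path and along it, computes
an extreme eigenvector by the power method, and searches along that eigenvector
with a noisy oracle, each call of which solves an optimization problem over a ball.

In this paper we prove the theorem without any of these Hessian-based steps. Our
algorithm (Theorem~\ref{thm:main}) succeeds with constant probability in time
\[
O\!\left(nd\,\log\tfrac1\epsilon\,\big(\log\log\tfrac1\epsilon\big)^2\right).
\]
The same proof handles arbitrary masses and any prescribed failure probability.
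Cohen et al.\ remove $n$ from their logarithms by means of a second algorithm,
which runs in time $O(d\epsilon^{-2})$, and they handle weights by rounding. We
need neither device, and we do not reprove their $O(d\epsilon^{-2})$ bound.

\subsection{Previous Work}

Table~\ref{tab:previous} lists some earlier running times; see \cite{CLMPS,BS}
for the history. Recent work continues to rely on \cite{CLMPS} for high accuracy
in nearly linear time \cite{MS,KLTY,Ovs}, and we know of no other proof of that
result.

The closest work to ours is \cite{CLMPS} itself, and we keep its outer structure:
start at the mean, follow the minimizers of smoothed objectives, and perform a
line search to deal with a single badly conditioned direction. The insight that
there is only one such direction is theirs. So is the use of a total weight that
varies slowly along the path; our Lemma~\ref{lem:path} plays the role of their
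Lemma~2. Our smoothing is different. It is the hyperboloid approximation of
Eyster, White, and Wierwille \cite{EWW}. Up to scaling it equals
$\sum_i\sqrt{1+t^2\norm{x-a_i}^2}$, and a footnote in \cite{CLMPS} remarks that
it is unclear how to adapt their proof to this function.

The reweighted mean and the quadratic upper bound behind it (Lemma~\ref{lem:upper})
are classical \cite{Weiszfeld,Kuhn,BS}. Decreasing a smoothing parameter is a
standard technique in iteratively reweighted least squares, where it gives linear
convergence under assumptions on the data \cite{DDFG,KMS,PKV}. Random input
points were used to build flats containing a good solution by B\u{a}doiu,
Har-Peled, and Indyk \cite{BHI} and by Shyamalkumar and Varadarajan \cite{SV},
with sample sizes polynomial in $1/\epsilon$. Our contribution is to sample from
Weiszfeld's weights and to show that, near the path, one such sample can replace
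the eigenvector. No result from these papers is assumed below.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Year}&\textbf{Authors}&\textbf{Runtime}&\textbf{Comments}\\
\hline\hline
1937&Weiszfeld \cite{Weiszfeld}&--&Reweighted means\\ \hline
1997&Xue and Ye \cite{XY}&$\widetilde O((d^3+d^2n)\sqrt n\log\frac1\epsilon)$&Interior point\\ \hline
2002&B\u{a}doiu et al.\ \cite{BHI}&$\widetilde O(d\exp(O(\epsilon^{-4})))$&Sampling\\ \hline
2011&Feldman and Langberg \cite{FL}&$\widetilde O(nd+\mathrm{poly}(d,\epsilon^{-1}))$&Coresets\\ \hline
2013&Chin et al.\ \cite{CMMP}&$\widetilde O(dn^{4/3}\epsilon^{-8/3})$&Multiplicative weights\\ \hline
2016&Cohen et al.\ \cite{CLMPS}&$O(d\epsilon^{-2})$&Stochastic subgradients\\ \hline
2016&Cohen et al.\ \cite{CLMPS}&$O(nd\log^3\frac n\epsilon)$&Long step interior point\\ \hline
--&\textbf{This paper}&$O(nd\log\frac1\epsilon\,(\log\log\frac1\epsilon)^2)$&Random lines\\ \hline
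\end{tabular}
\caption{Running times for the geometric median.}\label{tab:previous}
\end{table}

\subsection{Overview of the Algorithm}

\subsubsection*{Path Following Primer}

Replace each distance by $r_i(x)=\sqrt{\norm{x-a_i}^2+\delta^2}$. The resulting
objective $f_\delta$ is smooth and within $\delta$ of $f$. We maintain a point
$x$ that is nearly as good as the minimizer $x_\delta$, and we reduce $\delta$ by
a constant factor in each iteration. Starting from $\delta$ of order $f(x_*)$, we
finish after $O(\log\frac1\epsilon)$ iterations. Each reduction may increase the
optimality gap, so we need a cheap way to recover a constant fraction of it.

\subsubsection*{Difficulties}

The natural move is Weiszfeld's: go to the mean of the $a_i$ with weights
$p_i\propto m_i/r_i(x)$. This is a gradient step, and it can be very slow. If the
input lies close to a line, then $f_\delta$ can be nearly flat along that line,
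and $x_\delta$ can be far from $x$ even though the gap is small.

\subsubsection*{Beyond Weiszfeld's Step}

In that situation the input points themselves reveal where to go. This turns out
to be true for every input. Let $\rho_i=r_i(x)/r_i(x_\delta)$ and define $e_i$ by
\[
(1-\rho_i)(x-a_i)=\rho_i(x_\delta-x)+e_i .
\]
The left side is a multiple of the known vector $x-a_i$. The right side is a
multiple of the ideal step $x_\delta-x$, plus an error. We show that the mean of
$\norm{e_i}^2+\delta^2(1-\rho_i)^2$ under the distribution $p$ is \emph{equal} to
the optimality gap, suitably normalized. Near the path, a random $i\sim p$
therefore tends to have both $e_i$ small and $\rho_i$ close to $1$.

\subsubsection*{Building an Algorithm}

We search in the direction $x-a_i$, starting halfway between $x$ and its
Weiszfeld update. For a suitable small $\tau$, this line contains the average of
two points. The first is $x$ moved a fraction $\tau\rho_i$ of the way to
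$x_\delta$, which gains an amount linear in $\tau$. The second is the Weiszfeld
update displaced by $\tau e_i$, which loses an amount at most quadratic in
$\tau$. By convexity the average makes progress. The step length matters only up
to a factor of two, so it is enough to try powers of two.

\subsection{Paper Organization}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:path} states the
facts we need about the smoothed objectives, and Section~\ref{sec:alg} gives the
algorithm and the main theorem. The proofs for these two sections appear in
Appendices~\ref{app:path} and~\ref{app:alg}.

\section{Notation}\label{sec:notation}

\subsection{General Notation}

We write $\norm\cdot$ for the Euclidean norm and $[n]$ for $\{1,\dots,n\}$.
Running times count arithmetic operations, comparisons, and square roots of real
numbers, as well as draws of a uniform random number from $[0,1]$. Logarithms
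inside $O(\cdot)$ are read as being at least $1$.

\subsection{Smoothed Objective Notation}

For $\delta>0$ and $x\in\R^d$, let $r_i(x)=\sqrt{\norm{x-a_i}^2+\delta^2}$ and
\[
f_\delta(x)=\sum_im_ir_i(x),\qquad
w_\delta(x)=\sum_i\frac{m_i}{r_i(x)},\qquad
p_i(x)=\frac{m_i}{w_\delta(x)\,r_i(x)},\qquad
T_\delta(x)=\sum_ip_i(x)\,a_i .
\]
We suppress $\delta$ in $r_i$ and $p_i$. Thus $w_\delta(x)$ is the \emph{weight},
$p(x)$ is a probability distribution on $[n]$, and $T_\delta(x)$ is the
\emph{Weiszfeld update}.

The function $f_\delta$ is convex and tends to infinity with $\norm x$. Its
gradient $\sum_im_i(x-a_i)/r_i(x)$ has norm at most $1$, so it is $1$-Lipschitz.
Let $x_\delta$ be a minimizer. Borrowing the term from \cite{CLMPS}, we call
$\{x_\delta:\delta>0\}$ the \emph{central path}. Put
\[
\Delta_\delta(x)=f_\delta(x)-f_\delta(x_\delta),\qquad
w^*_\delta=w_\delta(x_\delta),\qquad
B_\delta=\frac{\delta^2w_\delta^*}{32}.
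\]
We call $x$ \emph{$\delta$-centered} if $\Delta_\delta(x)\le B_\delta$. The
algorithm never computes these three quantities.

Since $\max\{\norm{x-a_i},\delta\}\le r_i(x)\le\norm{x-a_i}+\delta$, and since
$w_\delta^*\ge1/f_\delta(x_\delta)\ge1/f_\delta(x_*)$ by Jensen's inequality, we have
\begin{equation}\label{eq:basic}
\max\{f(x),\delta\}\le f_\delta(x)\le f(x)+\delta
\qquad\text{and}\qquad
\frac1{f(x_*)+\delta}\le w_\delta^*\le\frac1\delta .
\end{equation}

\section{Properties of the Central Path}\label{sec:path}

The main fact in this section is the identity in Lemma~\ref{lem:identity}. The
other lemmas control the effect of changing $x$ or $\delta$ and describe the two
ends of the path.

\subsection{How Much Can the Objective Increase?}

We begin with two consequences of the concavity of the square root.

\begin{restatable}{lemma}{lemupper}\label{lem:upper}
For all $x,v\in\R^d$ and $\delta,\sigma>0$:
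\begin{itemize}
\item[(a)] $f_\delta(T_\delta(x)+v)\le f_\delta(x)+\frac12w_\delta(x)\norm v^2$;
\item[(b)] $f_\sigma(x)\le f_\delta(x)+\frac12w_\delta(x)(\sigma^2-\delta^2)$.
\end{itemize}
\end{restatable}

\subsection{Which Way is the Path?}

Given $x$ and $\delta$, define
\begin{equation}\label{eq:error}
\rho_i=\frac{r_i(x)}{r_i(x_\delta)}
\qquad\text{and}\qquad
e_i=(x-a_i)-\rho_i(x_\delta-a_i)=(1-\rho_i)(x-a_i)-\rho_i(x_\delta-x).
\end{equation}

\begin{restatable}[The Gap is a Mean Square Error]{lemma}{lemidentity}\label{lem:identity}
For all $x\in\R^d$ and $\delta>0$,
\[
\sum_ip_i(x)\Big(\norm{e_i}^2+\delta^2(1-\rho_i)^2\Big)
=\frac{2\Delta_\delta(x)}{w_\delta(x)} .
\]
\end{restatable}

At a centered point, this shows that a random input point is likely to give a
good direction.

\begin{restatable}{lemma}{lemgood}\label{lem:good}
Let $x$ be $\delta$-centered and draw $i\sim p(x)$. With probability at least $\frac14$,
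\[
\tfrac12\le\rho_i\le\tfrac32,\qquad
w_\delta(x)\norm{e_i}^2\le4B_\delta,\qquad\text{and}\qquad
\norm{x-a_i}\le 8/w_\delta^* .
\]
\end{restatable}

\subsection{How Fast Can We Follow It?}

A gain of one percent pays for reducing $\delta$ by a constant factor. We have
not optimized the constants.

\begin{restatable}{lemma}{lempath}\label{lem:path}
If $\Delta_\delta(y)\le0.99B_\delta$ and $\sigma=(1-\frac1{4000})\delta$, then
$y$ is $\sigma$-centered.
\end{restatable}

\subsection{Where Do We Start and Stop?}

The mean of the input is centered when $\delta$ is large, and any centered point
is accurate when $\delta$ is small.

\begin{restatable}{lemma}{lemends}\label{lem:ends}
Let $\bar a=\sum_im_ia_i$ and $F=f(\bar a)$.
\begin{itemize}
\item[(a)] We have $f(x_*)\le F\le2f(x_*)$. If $F>0$, then $\bar a$ is $33F$-centered.
\item[(b)] If $x$ is $\delta$-centered, then $f(x)\le f(x_*)+2\delta$.
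\end{itemize}
\end{restatable}

\section{Nearly Linear Time Geometric Median}\label{sec:alg}

Algorithm~\ref{alg:main} is the complete method. In each iteration it samples $K$
input points, searches along the $K$ corresponding lines, keeps the best point
found, and reduces $\delta$.

\begin{algorithm2e}[H]
\caption{$\mathtt{RandomLineMedian}(\epsilon,\beta)$}\label{alg:main}
\textbf{Input:} points $a_i$, masses $m_i$, accuracy $\epsilon\in(0,1)$,
failure probability $\beta\in(0,1)$.

Let $N=\lceil4000\ln\frac{132}\epsilon\rceil$, $K=\lceil4\ln\frac N\beta\rceil$,
and $J=21+\lceil2\log_2\frac1\epsilon\rceil$.

Let $S=\{0\}\cup\{\pm2^{-j}:j\in[J]\}$.

Set $x:=\sum_im_ia_i$, $F:=f(x)$, and $\delta:=33F$.

\While{$\delta>\epsilon F/4$}{
Draw $K$ independent indices from $p(x)$.

For each drawn $i$, let $y_i$ minimize $f_\delta$ over
$\big\{\frac12(x+T_\delta(x))+s(x-a_i):s\in S\big\}$.

Set $x$ to a point $y_i$ with the least value of $f_\delta$.

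Set $\delta:=(1-\frac1{4000})\delta$.
}
\textbf{Output:} $x$.
\end{algorithm2e}

\subsection{Line Searching}

Let $y_i$ be defined from $x$ and $\delta$ as in Algorithm~\ref{alg:main}. With
constant probability, a single line supplies the gain that Lemma~\ref{lem:path}
requires.

\begin{restatable}{lemma}{lemline}\label{lem:line}
Let $\delta\ge\epsilon f(x_*)/4$, let $x$ be $\delta$-centered, and draw
$i\sim p(x)$. Then $\Delta_\delta(y_i)\le0.99B_\delta$ with probability at least
$\frac14$.
\end{restatable}

\subsection{Putting It All Together}

It follows that, with good probability, the iterate stays centered throughout.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $\epsilon,\beta\in(0,1)$ and $L=2+\log_2\frac1\epsilon$. With probability at
least $1-\beta$, Algorithm~\ref{alg:main} outputs a $(1+\epsilon)$-approximate
geometric median. It always runs in time
\[
O\big(n\,(d+\log L)\,L\log(L/\beta)\big).
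\]
In particular, for constant $\beta$ the time is
$O(nd\log\frac1\epsilon\,(\log\log\frac1\epsilon)^2)$, and hence
$O(nd\log^3\frac n\epsilon)$.
\end{restatable}

\appendix

\section{Properties of the Central Path (Proofs)}\label{app:path}

When $x$ and $\delta$ are fixed, we abbreviate $r_i=r_i(x)$, $p_i=p_i(x)$,
$w=w_\delta(x)$, and $T=T_\delta(x)$.

\subsection{How Much Can the Objective Increase?}

\lemupper*
\begin{proof}
For $b\ge0$ we have $\sqrt b\le r_i+(b-r_i^2)/(2r_i)$. Take
$b=\norm{y-a_i}^2+\sigma^2$, multiply by $m_i$, and sum over $i$. Since
$m_i/r_i=wp_i$ and $T=\sum_ip_ia_i$, this gives, for every $y\in\R^d$,
\begin{align*}
f_\sigma(y)
&\le f_\delta(x)+\frac w2\sum_ip_i\big(\norm{y-a_i}^2-\norm{x-a_i}^2+\sigma^2-\delta^2\big)\\
&=f_\delta(x)+\frac w2\big(\norm{y-T}^2-\norm{x-T}^2+\sigma^2-\delta^2\big).
\end{align*}
For (a), set $y=T+v$ and $\sigma=\delta$. For (b), set $y=x$.
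\end{proof}

\subsection{Which Way is the Path?}

\lemidentity*
\begin{proof}
The vectors $z_i=(x-a_i,\delta)$ and $z_i^*=(x_\delta-a_i,\delta)$ in $\R^{d+1}$
have lengths $r_i$ and $r_i^*=r_i(x_\delta)$. Hence $\rho_iz_i^*$ has length
$r_i$. Moreover,
\[
z_i-\rho_iz_i^*=\big(e_i,\ \delta(1-\rho_i)\big)
\qquad\text{and}\qquad
\ip{z_i}{z_i^*}=(r_i^*)^2+\ip{x-x_\delta}{x_\delta-a_i}.
\]
Expanding $\norm{z_i-\rho_iz_i^*}^2$ therefore gives
\[
\norm{e_i}^2+\delta^2(1-\rho_i)^2
=2r_i^2-2\rho_i\ip{z_i}{z_i^*}
=2r_i\left(r_i-r_i^*-\Big\langle x-x_\delta,\ \frac{x_\delta-a_i}{r_i^*}\Big\rangle\right).
\]
Multiply by $p_i=m_i/(wr_i)$ and sum over $i$. The right side becomes
\[
\frac2w\Big(f_\delta(x)-f_\delta(x_\delta)-\ip{x-x_\delta}{\nabla f_\delta(x_\delta)}\Big),
\]
and $\nabla f_\delta(x_\delta)=0$.
\end{proof}

\lemgood*
\begin{proof}
Let $\kappa=\sum_ip_i\rho_i=w_\delta^*/w$. Jensen's inequality and
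Lemma~\ref{lem:identity} give
\[
(1-\kappa)^2\le\sum_ip_i(1-\rho_i)^2\le\frac{2B_\delta}{\delta^2w}=\frac\kappa{16}.
\]
So $\kappa\le2$, because $\kappa>2$ would imply $(1-\kappa)^2>\kappa^2/4>\kappa/2$.

By Lemma~\ref{lem:identity} and Markov's inequality, with probability at least $\frac12$,
\[
\norm{e_i}^2+\delta^2(1-\rho_i)^2\le\frac{4B_\delta}w=\frac{\kappa\delta^2}8\le\frac{\delta^2}4 .
\]
This implies the first two claims. Next, $\sum_ip_ir_i=1/w$, so with probability
at least $\frac34$ we have $\norm{x-a_i}\le r_i\le4/w\le8/w_\delta^*$. Both
events hold with probability at least $\frac14$.
\end{proof}

\subsection{How Fast Can We Follow It?}

\lempath*
\begin{proof}
Apply Lemma~\ref{lem:upper}(b) at $x_\delta$, and apply it again at $x_\sigma$
with $\delta$ and $\sigma$ exchanged:
\[
\tfrac12(\delta^2-\sigma^2)\,w_\delta^*
\le f_\delta(x_\delta)-f_\sigma(x_\delta)
\le f_\delta(x_\delta)-f_\sigma(x_\sigma)
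\le f_\delta(x_\sigma)-f_\sigma(x_\sigma)
\le\tfrac12(\delta^2-\sigma^2)\,w_\sigma^* .
\]
In particular $w_\delta^*\le w_\sigma^*$. We also have $f_\sigma(y)\le f_\delta(y)$,
and $\delta^2\le(1+\eta)\sigma^2$ for $\eta=\frac1{1700}$. Therefore
\begin{align*}
\Delta_\sigma(y)
&\le\Delta_\delta(y)+f_\delta(x_\delta)-f_\sigma(x_\sigma)
\le0.99\,\frac{\delta^2w_\sigma^*}{32}+\frac{(\delta^2-\sigma^2)\,w_\sigma^*}2\\
&\le\big(0.99(1+\eta)+16\eta\big)B_\sigma
\le(0.99+17\eta)B_\sigma=B_\sigma .\qedhere
\end{align*}
\end{proof}

\subsection{Where Do We Start and Stop?}

\lemends*
\begin{proof}
(a) By the triangle inequality, $\norm{\bar a-x_*}\le f(x_*)$ and
$f(x_*)\le F\le f(x_*)+\norm{\bar a-x_*}\le2f(x_*)$. For $\delta=33F>0$, the
bounds \eqref{eq:basic} give $\Delta_\delta(\bar a)\le(F+\delta)-\delta=F$ and
\[
B_\delta\ge\frac{\delta^2}{32(F+\delta)}=\frac{33^2}{32\cdot34}\,F\ge F.
\]

(b) By \eqref{eq:basic},
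$f(x)\le f_\delta(x)\le f_\delta(x_*)+B_\delta\le f(x_*)+\delta+\delta/32$.
\end{proof}

\section{Nearly Linear Time Geometric Median (Proofs)}\label{app:alg}

\subsection{Line Searching}

\lemline*
\begin{proof}
Fix an index $i$ satisfying the three conclusions of Lemma~\ref{lem:good}, and
write $y(s)=\frac12(x+T)+s(x-a_i)$. It suffices to find $s\in S$ with
$\Delta_\delta(y(s))\le0.99B_\delta$.

Choose $\tau\in[\frac1{12},\frac16]$ so that $s=\tau(1-\rho_i)/2$ is either $0$
or $\pm2^{-j}$ for some integer $j\ge1$. This is possible because the endpoints
of the interval differ by a factor of two and $|1-\rho_i|\le\frac12$. By
\eqref{eq:error},
\[
y(s)=\tfrac12\big(x+\tau\rho_i(x_\delta-x)\big)+\tfrac12\big(T+\tau e_i\big).
\]
We bound the gap at each of these two points. Since $\tau/2\le\tau\rho_i\le1$,
convexity gives
\[
\Delta_\delta\big(x+\tau\rho_i(x_\delta-x)\big)
\le(1-\tau\rho_i)\Delta_\delta(x)\le(1-\tau/2)B_\delta .
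\]
Lemma~\ref{lem:upper}(a) gives
\[
\Delta_\delta(T+\tau e_i)\le\Delta_\delta(x)+\tfrac12\tau^2w\norm{e_i}^2
\le(1+2\tau^2)B_\delta .
\]
Averaging and using convexity once more,
\[
\Delta_\delta(y(s))\le\Big(1-\frac\tau4+\tau^2\Big)B_\delta
\le\Big(1-\frac1{72}\Big)B_\delta ,
\]
where the last step holds because $(\tau-\frac1{12})(\tau-\frac16)\le0$. If
$s\in S$, we are done.

Otherwise $|s|<2^{-J}\le2^{-21}\epsilon^2$, and we use $0\in S$ in its place. By
\eqref{eq:basic} and the assumption on $\delta$, we have
$\delta w_\delta^*\ge\delta/(f(x_*)+\delta)\ge\epsilon/5$. Hence
$\epsilon^2/w_\delta^*\le25\delta^2w_\delta^*=800B_\delta$. As $f_\delta$ is
$1$-Lipschitz,
\[
f_\delta(y(0))-f_\delta(y(s))\le|s|\,\norm{x-a_i}
\le2^{-21}\cdot\frac{8\epsilon^2}{w_\delta^*}
\le\frac{6400}{2^{21}}B_\delta\le\frac{B_\delta}{300}.
\]
Since $1-\frac1{72}+\frac1{300}<0.99$, the lemma follows.
\end{proof}

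\subsection{Putting It All Together}

\thmmain*
\begin{proof}
If $F=0$, the loop is skipped and the output is optimal, so assume $F>0$. The
loop runs at most $N$ times, because $33e^{-N/4000}\le\epsilon/4$.

\emph{Correctness.} By Lemma~\ref{lem:ends}(a), the initial point is
$\delta$-centered. Suppose that an iteration begins with a $\delta$-centered
point. Then $\delta>\epsilon F/4\ge\epsilon f(x_*)/4$, so Lemma~\ref{lem:line}
applies to each of the $K$ independent samples. Except with probability
$(3/4)^K\le e^{-K/4}\le\beta/N$, the new point has gap at most $0.99B_\delta$. By
Lemma~\ref{lem:path}, it is then centered for the new value of $\delta$. By a
union bound, with probability at least $1-\beta$ the output $x$ is
$\delta$-centered for the final value $\delta\le\epsilon F/4$. In that case
Lemma~\ref{lem:ends} gives
\[
f(x)\le f(x_*)+\epsilon F/2\le(1+\epsilon)f(x_*).
\]

\emph{Running time.} Computing $p(x)$ and $T_\delta(x)$ takes time $O(nd)$, and
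drawing an index takes time $O(n)$. Consider one line
$y(s)=\frac12(x+T_\delta(x))+s(x-a_i)$. Each $\norm{y(s)-a_k}^2$ is a quadratic
polynomial in $s$, and the coefficients of all $n$ polynomials can be found in
time $O(nd)$. After that, one evaluation of $f_\delta(y(s))$ takes time $O(n)$.

List $S$ in increasing order. By convexity, the slopes of $s\mapsto f_\delta(y(s))$
between consecutive elements are nondecreasing. A binary search for the first
nonnegative slope therefore finds the exact minimum over $S$ with $O(\log J)$
evaluations. (If every slope is negative, the minimum is at the last element.)

The total time is $O(NK(nd+n\log J))$, where $N=O(L)$, $J=O(L)$, and
$K=O(\log(L/\beta))$.
\end{proof}

\end{document}
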